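\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathtt{e}}
\newcommand{\wh}{\widehat}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Lagrangian construction of periodic and quasi-periodic\\ Euler-$\alpha$ patches near Rankine vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

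\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of Roulley's two theorems on Euler-$\alpha$ vortex patches near the unit disc: the bifurcation of $\mathbf{m}$-fold V-states, and the existence of quasi-periodic patches for a set of parameters $\alpha$ of asymptotically full measure. We parametrize the boundary by fluid particles, so that the transport operator has constant coefficients from the start. The first theorem then follows from the implicit function theorem, and the second from a single Newton iteration in a Wiener algebra. The solutions are real analytic.
\end{abstract}

\tableofcontents

\section{The Euler-$\alpha$ model and the main theorems}

For $\alpha>0$, the planar Euler-$\alpha$ equations \cite{HMR,OS} read, in vorticity form,
\begin{equation}\label{Ea}
\partial_t\boldsymbol{\omega}+\mathbf{v}\cdot\nabla\boldsymbol{\omega}=0,\qquad \mathbf{v}=\nabla^\perp G\ast\boldsymbol{\omega},\qquad G(x)\triangleq\tfrac{1}{2\pi}\Big(\log|x|+K_0\big(\tfrac{|x|}{\alpha}\big)\Big).
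\end{equation}
Throughout, $I_n$ and $K_n$ are the modified Bessel functions, and $\R^2$ is identified with $\C$. A \textit{vortex patch} is a weak solution of the form $\mathbf{1}_{D_t}$. If $z(t,\cdot)$ is a smooth, positively oriented parametrization of $\partial D_t$ by $\T=\R/2\pi\Z$, the divergence theorem gives
\begin{equation}\label{BS}
\mathbf{v}(t,x)=-\int_0^{2\pi}G\big(x-z(t,s)\big)\,\partial_sz(t,s)\,ds,
\end{equation}
and $\mathbf{1}_{D_t}$ solves \eqref{Ea} as soon as $\partial_tz-\mathbf{v}(t,z)$ is tangent to $\partial D_t$. Discs, or Rankine vortices, are stationary. The small oscillations of the unit disc are governed by the numbers
\begin{equation}\label{mu}
\mu_n(\alpha)\triangleq\tfrac{1}{2n}-I_n\big(\tfrac1\alpha\big)K_n\big(\tfrac1\alpha\big),\qquad \boldsymbol{\Omega}_n(\alpha)\triangleq\mu_1(\alpha)-\mu_n(\alpha),\qquad n\in\mathbb{N}^*.
\end{equation}
Roulley \cite{R} proved that two kinds of linear oscillations persist in the nonlinear problem. Our purpose is to give a simpler proof of both results.

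\medskip
\noindent$\blacktriangleright$ \textbf{Rotating patches.}\\
A \textit{V-state} is a patch which rotates rigidly at a constant angular velocity. For the Euler equations, branches of V-states issuing from the disc were found by Burbea \cite{Bu}, see also \cite{HMV}. The quasi-geostrophic shallow-water equations were treated in \cite{DHR}, and Hmidi, Xue and Xue \cite{HXX} developed a theory for general kernels, presented also in \cite{H}. These works, like \cite{R}, apply the Crandall--Rabinowitz theorem in H\"older spaces. The following statement contains \cite[Thm.~1.1]{R}.

\begin{theo}\label{thm per}
Let $\alpha>0$ and $\mathbf{m}\in\mathbb{N}^*$. A branch of $\mathbf{m}$-fold V-states of \eqref{Ea} bifurcates from the unit disc at the angular velocity $\boldsymbol{\Omega}_{\mathbf{m}}(\alpha)$. Their boundaries are real analytic, hence of class $C^{1+\beta}$ for every $\beta\in(0,1)$.
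\end{theo}

\noindent$\blacktriangleright$ \textbf{Quasi-periodic patches.}\\
Quasi-periodic patches were first constructed in \cite{HR,HHM} for geophysical models, and then in \cite{BHM,HaR,HHR} for the Euler equations. The next theorem contains the principal result of \cite{R}, namely \cite[Thm.~1.2]{R}.

\begin{theo}\label{thm QP}
Let $0<\alpha_0<\alpha_1$, let $\mathbb{S}=\{j_1<\dots<j_d\}\subset\mathbb{N}^*$, and let $\Omega\in\R$, with $\Omega\neq0$ if $1\in\mathbb{S}$. There exist $\eps_0,\upsilon,C>0$ with the following property. For every $\mathtt{a}\in(0,\infty)^d$ with $|\mathtt{a}|\leqslant\eps_0$ there is a Cantor set $\mathscr{C}\subset(\alpha_0,\alpha_1)$ of measure
$$|\mathscr{C}|\geqslant\alpha_1-\alpha_0-C|\mathtt{a}|^{\upsilon}$$
such that, for each $\alpha\in\mathscr{C}$, equation \eqref{Ea} has a solution $\mathbf{1}_{D_t}$ with
\begin{align*}
D_t&=e^{-\ii\Omega t}\Big\{\ell e^{\ii\theta}:\ \theta\in\T,\ 0\leqslant\ell\leqslant\sqrt{1+2r(t,\theta)}\Big\},\\
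r(t,\theta)&=\sum_{k=1}^d\mathtt{a}_k\cos\big(j_k\theta+\omega_{\mathrm{pe},k}\,t\big)+\mathtt{p}(\omega_{\mathrm{pe}}t,\theta).
\end{align*}
The vector $\omega_{\mathrm{pe}}\in\R^d$ is Diophantine, the function $\mathtt{p}:\T^{d+1}\to\R$ is even and real analytic, and
$$\big|\omega_{\mathrm{pe},k}+j_k\big(\Omega+\boldsymbol{\Omega}_{j_k}(\alpha)\big)\big|\leqslant C|\mathtt{a}|^\upsilon,\qquad\|\mathtt{p}\|_{H^s}\leqslant C_s|\mathtt{a}|^{1+\upsilon}\quad\text{for every }s\geqslant0.$$
\end{theo}

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The number $\Omega$ only fixes a rotating frame. In \cite{R} it is positive, and the factor $e^{-\ii\Omega t}$ appears in the parametrization of \cite[Sec.~4.2]{R}.
\item The constants do not depend on the ratios between the amplitudes $\mathtt{a}_k$.
\end{enumerate}
\end{remark}

To our knowledge, the only earlier proof of Theorem \ref{thm QP} is that of \cite{R}, and its scheme is still the one used for related problems \cite{FR}. The equation for $r$ is a quasilinear Hamiltonian PDE. It is written in action-angle variables and solved by a Nash--Moser iteration. Each step uses the Berti--Bolle approximate inverse \cite{BB} and two further infinite iterations, one to straighten the transport operator and one to remove the remainder. These ingredients and their tame estimates are imported from \cite{HR,HHM,HaR}. The proof below has one iteration, and uses neither a symplectic structure nor tame estimates. It rests on three observations.
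\begin{enumerate}
\item \textit{Particles straighten the transport.} We prescribe the tangential velocity too, and solve
\begin{equation}\label{Lag}
\partial_tz+c\,\partial_sz=\mathbf{v}(t,z),\qquad z(t,s)=e^{\ii s}Z(\omega t+s\jj),\qquad\jj\triangleq(j_1,\dots,j_d),
\end{equation}
for $Z:\T^d\to\C$, $\omega\in\R^d$ and $c\in\R$. In the frame of normal and tangent vectors, the linearized equation is triangular. Both diagonal entries have the same constant vector field as their principal part.
\item \textit{The excited modes need not be split off.} We group the Fourier modes into clusters of at most $2d+1$ points and reduce the normal equation only to block diagonal form. The small divisors are determinants of bounded size, so nothing has to be known about the spectra of the blocks.
\item \textit{The reduction is one more unknown.} Each Newton step corrects the curve and the conjugating matrix together.
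\end{enumerate}

Several of the underlying ideas are classical. Lagrangian contour dynamics goes back to \cite{ZHR}. The form of $z$ is that of the quasi-periodic traveling waves of \cite{BFM,FG}. Inverting the linearized equation in an adapted frame, up to terms proportional to the error, is the method of \cite{Ze,LGJV}. A torus and its Floquet transformation are corrected simultaneously in \cite{Mo,LV}. Determinants serve as small divisors in \cite{El,Yo}. The measure estimate follows R\"ussmann \cite{Ru}, see also \cite{BBM}, and $\alpha$ is the parameter as in \cite{R}. What we add is the combination of these ideas for the patch problem. Beyond textbook analysis, we quote only a one-dimensional sublevel set estimate and the formulas on Bessel functions listed in Appendix \ref{app}.

\section{Contour dynamics in Lagrangian form}\label{sec Lag}

Fix $\jj$ and $\mathcal{I}\triangleq[\alpha_0,\alpha_1]$. Let $\mathcal{U}\subset\C$ be a bounded convex open neighborhood of $\mathcal{I}$ whose closure lies in $\{\operatorname{Re}\alpha>0\}$ and contains no zero of $\mu_{j_1},\dots,\mu_{j_d}$. It exists by Lemma \ref{lem mu}. Unless otherwise stated, constants depend only on $\jj$, $\mathcal{I}$, $\mathcal{U}$ and $\Omega$.

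\subsection{Spaces of functions and matrices}

We use the $\ell^1$ norm on vectors and set $\langle l\rangle\triangleq1+|l|$. Given $\mathtt{w}_1,\dots,\mathtt{w}_d\geqslant1$ and $\rho>0$, let $w_\rho(l)\triangleq\prod_k(\mathtt{w}_ke^{\rho})^{|l_k|}$. This weight is even and submultiplicative. Hence the space $\mathcal{A}_\rho^p$ of functions $u=\sum_{l\in\Z^d}u_le^{\ii l\cdot\varphi}$ with
$$\|u\|_{\rho,p}\triangleq\sum_l\langle l\rangle^pw_\rho(l)|u_l|<\infty$$
is a Banach algebra. We write $\|u\|_\rho\triangleq\|u\|_{\rho,0}$ and
$$\D\triangleq-\ii\partial_\varphi,\qquad\J\triangleq\jj\cdot\D,\qquad u^*(\varphi)\triangleq u(-\varphi),\qquad u^\pm\triangleq\tfrac12(u\pm u^*).$$
Operators are identified with their matrices in the Fourier basis. We set
$$|M|_\rho\triangleq\sup_{l'}\,\langle\jj\cdot l'\rangle\sum_lw_\rho(l-l')|M_{l,l'}|,$$
and denote by $\mathcal{M}_\rho$ the Banach space of matrices with $|M|_\rho<\infty$ such that
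\begin{equation}\label{inv}
M_{l+m,l'+m}=M_{l,l'}\qquad\text{for all }m\in\Z^d\text{ with }\jj\cdot m=0.
\end{equation}
The definitions give, for $0<\varsigma<\min(1,\rho)$,
\begin{equation}\label{rules}
\begin{aligned}
|MM'|_\rho&\leqslant|M|_\rho|M'|_\rho,&\qquad\|Mu\|_\rho&\leqslant|M|_\rho\|u\|_\rho,\\
\big|[\D_k,M]\big|_{\rho-\varsigma}&\leqslant\varsigma^{-1}|M|_\rho,&\|u\|_{\rho-\varsigma,p}&\leqslant C_p\,\varsigma^{-p}\|u\|_\rho.
\end{aligned}
\end{equation}
By Cauchy's formula, a bounded map with values in one of these spaces is holomorphic if all its coefficients are.

A matrix is called \textit{even} if it commutes with $*$, and \textit{odd} if it anticommutes with $*$. A function or a matrix is \textit{of real type} if its coefficients are real. For a function of real type, $u^*=\overline{u}$, $u^+=\operatorname{Re}u$ and $u^-=\ii\operatorname{Im}u$.

\subsection{The functional and its regularity}

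Let $Z$ be of real type and put $W\triangleq(1+\J)Z$. For $z$ as in \eqref{Lag} we have $\partial_sz=\ii e^{\ii s}W(\omega t+s\jj)$. By \eqref{BS}, equation \eqref{Lag} holds if
\begin{equation}\label{F}
F(Z,\omega,c)\triangleq\omega\cdot\D Z+cW-\mathcal{V}(Z)=0,
\end{equation}
where
$$\mathcal{V}(Z)(\varphi)\triangleq-\int_0^{2\pi}g(\varphi,\eta)\,e^{\ii\eta}W(\varphi+\eta\jj)\,d\eta,\qquad g(\varphi,\eta)\triangleq G\big(Z(\varphi)-e^{\ii\eta}Z(\varphi+\eta\jj)\big).$$
The linearized equation will involve the operator
$$P(Z)b\triangleq\J\int_0^{2\pi}g(\cdot,\eta)\,b(\cdot+\eta\jj)\,d\eta.$$

\begin{lem}\label{lem reg}
There is $\delta>0$ such that $\mathcal{V}$ and $P$ extend to bounded holomorphic maps of $(\alpha,Z)$,
$$\mathcal{V}:\mathcal{U}\times\{\|Z-1\|_{\rho,1}<\delta\}\to\mathcal{A}^0_\rho,\qquad P:\mathcal{U}\times\{\|Z-1\|_{\rho,4}<\delta\}\to\mathcal{M}_\rho.$$
Neither $\delta$ nor the bounds depend on $\rho$ or on the $\mathtt{w}_k$. The matrix $P(Z)$ is odd. For real $\alpha$, both maps preserve real type.
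\end{lem}

\begin{proof}
The logarithmic singularities of the two terms of $G$ cancel. More precisely, by \eqref{K0},
$$G(x)=G_1(|x|^2)+|x|^2\log(|x|^2)\,G_2(|x|^2),$$
where $G_1,G_2$ are entire and depend holomorphically on $\alpha$ for $\operatorname{Re}\alpha>0$. Set
$$\zeta(\eta)\triangleq|e^{\ii\eta}-1|^2,\qquad\Delta_\eta Z\triangleq\frac{e^{\ii\eta}Z(\cdot+\eta\jj)-Z}{e^{\ii\eta}-1},\qquad Q(\cdot,\eta)\triangleq\Delta_\eta Z\,(\Delta_{-\eta}Z)^*.$$
If $Z$ is of real type, then $|Z-e^{\ii\eta}Z(\cdot+\eta\jj)|^2=\zeta Q$, so that
\begin{equation}\label{g}
g=G_1(\zeta Q)+(\zeta\log\zeta+\zeta\log Q)\,Q\,G_2(\zeta Q).
\end{equation}
We take \eqref{g} as the definition of $g$ for general $(\alpha,Z)$.

The operator $\Delta_\eta$ multiplies $Z_l$ by $(e^{\ii n\eta}-1)/(e^{\ii\eta}-1)$, where $n=1+\jj\cdot l$. Up to sign, this is a sum of $|n|$ exponentials with frequencies at most $|n|$ in modulus. Thus $Z\mapsto Q$ is a bounded quadratic map
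$$\mathcal{A}_\rho^1\to C^0(\T;\mathcal{A}^0_\rho)\qquad\text{and}\qquad\mathcal{A}^4_\rho\to C^2(\T;\mathcal{A}^1_\rho),$$
and it sends $1$ to $1$. Both targets are Banach algebras, in which $\log Q$, $G_1(\zeta Q)$ and $G_2(\zeta Q)$ are given by convergent power series if $\delta$ is small. The function $\zeta\log\zeta$ belongs to $W^{2,1}(\T)$. Hence $g$ is a bounded holomorphic function of $(\alpha,Z)$, with values in $C^0(\T;\mathcal{A}_\rho^0)$ in the first case and in $W^{2,1}(\T;\mathcal{A}^1_\rho)$ in the second.

Translations are isometries of $\mathcal{A}^0_\rho$, so the first case gives the claim on $\mathcal{V}$. Next,
$$P(Z)_{l,l'}=(\jj\cdot l)\int_0^{2\pi}g_{l-l'}(\eta)\,e^{\ii\eta\,\jj\cdot l'}d\eta.$$
This matrix satisfies \eqref{inv}. Two integrations by parts and the bound $|\jj\cdot l|\leqslant C\langle l-l'\rangle\langle\jj\cdot l'\rangle$ give $|P(Z)|_\rho\leqslant C\|g\|_{W^{2,1}(\T;\mathcal{A}^1_\rho)}$. The last assertions hold because $g(-\varphi,-\eta)=g(\varphi,\eta)$, and because $g$ is real valued when $\alpha$ is real and $Z$ is of real type.
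\end{proof}

\subsection{Triangular structure of the linearized operator}

The next lemma replaces the reduction of the transport operator. We write $dF$ for the differential of $F$ with respect to $Z$, and set
\begin{equation}\label{L}
\nu\triangleq\omega+c\,\jj,\qquad L\triangleq\nu\cdot\D+P(Z).
\end{equation}

\begin{lem}\label{lem lin}
Let $\|Z-1\|_{\rho,4}<\delta$ and $H,u\in\mathcal{A}^1_\rho$, with $u$ odd. Then
\begin{align}
\big(W^*\,dF[H]\big)^-&=L\,(W^*H)^+-\big(H^*(1+\J)F\big)^-,\label{nor}\\
dF[uW]&=(\nu\cdot\D u)\,W+u\,(1+\J)F.\label{tan}
\end{align}
\end{lem}

\begin{proof}
Both sides are holomorphic in all the data, so we may assume that the parameters are real and the functions are of real type. Evaluate all functions on $\T^d$ at $\varphi+\omega t+s\jj$, and put
$$z=e^{\ii s}Z,\qquad h=e^{\ii s}H,\qquad\mathcal{D}=\partial_t+c\,\partial_s,\qquad f=\mathcal{D}z+\int G(z-\tilde z)\,\tilde z'\,d\tilde s=\ii e^{\ii s}F.$$
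Here a prime denotes $\partial_s$ and a tilde denotes evaluation at $\tilde s$. Let $x\wedge y\triangleq\operatorname{Im}(\overline{x}y)$ and $b\triangleq h\wedge z'$. Since $G\in C^1(\R^2)$, we can define a real $2\times2$ matrix $A$ by
$$Ax\triangleq\int\big(\nabla G(z-\tilde z)\cdot x\big)\,\tilde z'\,d\tilde s.$$
Its trace is the integral of $-\partial_{\tilde s}G(z-\tilde z)$, which is zero. Moreover $f'=\mathcal{D}z'+Az'$.

Let $\dot f$ be the derivative of $f$ in the direction $h$. Integrating by parts the term which contains $\tilde h'$, we find
\begin{equation}\label{fdot}
\dot f=\mathcal{D}h+Ah+\int\Big((\nabla G\cdot\tilde z')\,\tilde h-(\nabla G\cdot\tilde h)\,\tilde z'\Big)d\tilde s=\mathcal{D}h+Ah-\int\nabla^\perp G(z-\tilde z)\,\tilde b\,d\tilde s.
\end{equation}
As $A$ is traceless, $Ah\wedge z'=-h\wedge Az'$. Also $\nabla^\perp G\wedge z'=-\nabla G\cdot z'$. Therefore
$$\dot f\wedge z'=\mathcal{D}b+\partial_s\int G(z-\tilde z)\,\tilde b\,d\tilde s-h\wedge f'.$$
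This is \eqref{nor} multiplied by $\ii$. Indeed $\mathcal{D}$ and $\partial_s$ act on functions on $\T^d$ as $\ii\nu\cdot\D$ and $\ii\J$, and
$$b=(W^*H)^+,\qquad\dot f\wedge z'=\ii\big(W^*dF[H]\big)^-,\qquad h\wedge f'=\ii\big(H^*(1+\J)F\big)^-.$$
If $H=uW$, then $h=\psi z'$ with $\psi=-\ii u$ real valued. So $b=0$, and \eqref{fdot} becomes $\dot f=(\mathcal{D}\psi)z'+\psi f'$, which is \eqref{tan}.
\end{proof}

\subsection{Linear solutions and rescaling}

Set $\Lambda_n\triangleq n\mu_{|n|}$ for $n\in\Z\setminus\{0\}$, and $\Lambda_0\triangleq0$. By \eqref{Fourier}, $\mathcal{V}(1)=\mu_1$ and $P(1)$ is diagonal with entries $-\Lambda_{\jj\cdot l}$. In particular $F(1,\omega,\mu_1)=0$ for all $\omega$. Lemma \ref{lem reg} with $d=j_1=1$ shows that
\begin{equation}\label{decay}
\sup_{\mathcal{U}}|\Lambda_n|\leqslant C\langle n\rangle^{-1}.
\end{equation}
Define
$$\nu^0\triangleq(\Lambda_{j_k})_{1\leqslant k\leqslant d},\qquad\omega^0\triangleq\nu^0-\mu_1\jj=(-j_k\boldsymbol{\Omega}_{j_k})_{1\leqslant k\leqslant d},\qquad L_0\triangleq\nu^0\cdot\D+P(1),$$
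and let $\mathcal{L}_0$ be the value of $dF$ at $(1,\omega^0,\mu_1)$. Lemma \ref{lem lin} gives
\begin{equation}\label{lin0}
(\mathcal{L}_0H)^-=L_0H^+,\qquad\mathcal{L}_0H^-=\nu^0\cdot\D H^-.
\end{equation}
By \eqref{F} and \eqref{g}, $\mathcal{L}_0H$ is a sum of Fourier multipliers applied to $H$ and $H^*$. So $\mathcal{L}_0\cos\varphi_k$ is a combination of $e^{\pm\ii\varphi_k}$. Its odd part is $L_0\cos\varphi_k=0$, hence it equals $\lambda_k\cos\varphi_k$ for a bounded holomorphic function $\lambda_k$ of $\alpha\in\mathcal{U}$. Consequently
\begin{equation}\label{yk}
y_k\triangleq\cos\varphi_k-\ii\,\frac{\lambda_k}{\nu^0_k}\sin\varphi_k\qquad\text{satisfies}\qquad\mathcal{L}_0y_k=0,\qquad(\D_ky_k)^-=\ii\sin\varphi_k.
\end{equation}
For real $\alpha$, the function $y_k$ is of real type.

Finally we substitute $Z=1+\eps Y$ and $c=\mu_1+\eps\kappa$. For $X=(Y,\omega,\kappa)$, let
\begin{equation}\label{scrF}
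\mathscr{F}(X)\triangleq\eps^{-1}F(Z,\omega,c)=\omega\cdot\D Y+\kappa W+\mu_1(1+\J)Y-\int_0^1d\mathcal{V}(1+t\eps Y)[Y]\,dt.
\end{equation}
On any ball of $\mathcal{A}^1_\rho\times\C^{d+1}$, and for $|\eps|$ small in terms of its radius, the last expression is a bounded holomorphic function of $(\alpha,\eps,X)$ with values in $\mathcal{A}^0_\rho$. At $\eps=0$ it equals $\mathcal{L}_0Y+(\omega-\omega^0)\cdot\D Y+\kappa$.

\section{Rigidly rotating patches}

\begin{proof}[Proof of Theorem \ref{thm per}]
Take $d=1$, $j_1=\mathbf{m}$, $\rho=\mathtt{w}_1=1$ and $\mathcal{I}\ni\alpha$. We work with real parameters and functions of real type. Let $\mathcal{X}$ be the space of those $H\in\mathcal{A}^1_1$ for which $H^+$ has no Fourier modes $0,\pm1$. The map
$$(\eps,H,\omega,\kappa)\longmapsto\mathscr{F}(y_1+H,\omega,\kappa)\in\mathcal{A}^0_1,\qquad H\in\mathcal{X},$$
vanishes at $(0,0,\omega^0,0)$. Its differential there in the last three variables is $(H,\wh\omega,\wh\kappa)\mapsto\mathcal{L}_0H+\wh\omega\D y_1+\wh\kappa$. By \eqref{lin0} and \eqref{yk}, this expression equals a given $f\in\mathcal{A}^0_1$ if and only if
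$$L_0H^++\ii\,\wh\omega\sin\varphi=f^-,\qquad\nu^0\D H^-+\wh\kappa=\big(f-\mathcal{L}_0H^+-\wh\omega\D y_1\big)^+.$$
For $|l|\geqslant2$, the symbol of $L_0$ is $l\mathbf{m}(\mu_{\mathbf{m}}-\mu_{|l|\mathbf{m}})$. By Lemma \ref{lem mu}, its modulus is at least $|l|\mathbf{m}(\mu_{\mathbf{m}}-\mu_{2\mathbf{m}})>0$. So the first equation determines $\wh\omega$ and $H^+\in\mathcal{X}$ uniquely. Since $\nu^0>0$, the second then determines $\wh\kappa$ and $H^-\in\mathcal{A}^1_1$ uniquely. The differential is thus an isomorphism.

The implicit function theorem gives an analytic curve of solutions of \eqref{F} with $Z=1+\eps y_1+O(\eps^2)$ and $\omega=\omega^0+O(\eps)$. The identity
$$z\big(t,s-\tfrac{\omega t}{\mathbf{m}}\big)=e^{-\ii\omega t/\mathbf{m}}\,e^{\ii s}Z(\mathbf{m}s)$$
shows that $z$ describes an $\mathbf{m}$-fold analytic curve, $C^1$-close to the unit circle, which rotates at the angular velocity $-\omega/\mathbf{m}=\boldsymbol{\Omega}_{\mathbf{m}}+O(\eps)$. For small $\eps\neq0$ it is not a circle centered at the origin, because $|Z|=1+\eps\cos\varphi+O(\eps^2)$.
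\end{proof}

As in \cite{R}, the branch $\mathbf{m}=1$ consists of translated discs.

\section{Quasi-periodic patches}

We turn to Theorem \ref{thm QP}. Choose
$$\eps\triangleq|\mathtt{a}|,\qquad\mathtt{w}_k\triangleq\frac{\eps}{\mathtt{a}_k},\qquad Y_0\triangleq\sum_{k=1}^d\frac{\mathtt{a}_k}{\eps}\,y_k,\qquad X_0\triangleq(Y_0,\omega^0,0).$$
With these weights $\|\frac{\mathtt{a}_k}{\eps}e^{\pm\ii\varphi_k}\|_\rho=e^\rho$, which makes all the estimates below uniform in $\mathtt{a}$. In particular $\|Y_0\|_{2,4}\leqslant C$. From now on $1\leqslant\rho\leqslant2$ and $\eps$ is small.

\subsection{Clusters, states and divisors}

Let $e_1,\dots,e_d$ be the canonical basis of $\Z^d$, and let $\Gamma\triangleq\{\gamma\in\Z^d:|\jj\cdot\gamma|\notin\mathbb{S}\}$. The \textit{cluster} of $\gamma\in\Gamma$ is
$$[\gamma]\triangleq\{\gamma,\gamma\pm e_1,\dots,\gamma\pm e_d\}\quad\text{if }\jj\cdot\gamma=0,\qquad[\gamma]\triangleq\{\gamma\}\quad\text{otherwise}.$$
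Since the $j_k$ are positive and distinct, the clusters form a partition of $\Z^d$. It is invariant under $l\mapsto-l$ and under the translations in \eqref{inv}. We denote by $\Pi_\gamma$ the projection onto the modes in $[\gamma]$. The \textit{blocks} of a matrix $M$ are $M^{\gamma\gamma'}\triangleq\Pi_\gamma M\Pi_{\gamma'}$. As a cluster has at most $2d+1$ points,
\begin{equation}\label{blocks}
|M|_\rho\leqslant\sup_{\gamma'}\sum_\gamma|M^{\gamma\gamma'}|_\rho\leqslant(2d+1)|M|_\rho.
\end{equation}
The clusters are chosen so that $L_0$ is scalar on each of them. Indeed, $\nu^0_k=\Lambda_{j_k}$ gives
\begin{equation}\label{scalar}
L_0\Pi_\gamma=(\nu^0\cdot\gamma-\Lambda_{\jj\cdot\gamma})\,\Pi_\gamma.
\end{equation}

\begin{defin}
A \emph{state} is a triple $\Sigma=(X,U,B)$, where $X=(Y,\omega,\kappa)\in\mathcal{A}^4_\rho\times\C^{d+1}$, the matrix $U\in\Id+\mathcal{M}_\rho$ is even, and $B\in\mathcal{M}_\rho$ is odd and block diagonal. Its \emph{errors} are
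$$E\triangleq\mathscr{F}(X),\qquad R\triangleq LU-U(\nu\cdot\D+B)=[\nu\cdot\D,U]+P(Z)U-UB,$$
with $\nu$ and $L$ as in \eqref{L}. We set $\operatorname{err}_\rho(\Sigma)\triangleq\|E\|_\rho+|R|_\rho$. The distance $\|\Sigma-\Sigma'\|_\rho$ between two states is the sum of the distances between their components.
\end{defin}

We shall drive both errors to zero, starting from $\Sigma_0\triangleq(X_0,\Id,P(1))$. By \eqref{yk}, \eqref{scrF} and Lemma \ref{lem reg},
\begin{equation}\label{start}
\operatorname{err}_2(\Sigma_0)\leqslant C\eps\qquad\text{on }\mathcal{U}.
\end{equation}

\begin{defin}
Let $T_\gamma$ be the restriction of $\nu\cdot\D+B$ to the range of $\Pi_\gamma$. The \emph{divisors} of $\Sigma$ with label $l\in\Z^d\setminus\{0\}$ are the determinants of the following linear maps:
\begin{enumerate}[label=(\alph*)]
\item multiplication by $\nu\cdot l$ on $\C$;
\item $T_l$, if $l\in\Gamma$;
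\item $T_{\gamma\gamma'}:M\mapsto T_\gamma M-MT_{\gamma'}$, acting on $[\gamma]\times[\gamma']$ matrices, where $\gamma,\gamma'\in\Gamma$ and $\gamma-\gamma'=l$.
\end{enumerate}
Each map acts on a space of dimension $m\leqslant m_0\triangleq(2d+1)^2$. The corresponding \emph{normalized divisor} $\Phi(\Sigma)$ is its determinant divided by $|l|^m$.
\end{defin}

Each of these maps is $(\nu\cdot l)\Id$ plus a matrix whose entries are signed sums of boundedly many components of $\nu$ and entries of $B$. Hence, for states within distance $1$ of $\Sigma_0$, and uniformly over all divisors,
\begin{equation}\label{Lip}
|\Phi(\Sigma)|\leqslant C,\qquad|\Phi(\Sigma)-\Phi(\Sigma')|\leqslant C\|\Sigma-\Sigma'\|_1.
\end{equation}

\subsection{Transversality}

Let $\mathcal{K}$ be the set of the following functions of $\alpha\in\mathcal{U}$:
$$\big(\xi\cdot\nu^0+t(\Lambda_{n'}-\Lambda_n)\big)^m\qquad\text{and}\qquad\xi\cdot(\omega^0-\Omega\jj),$$
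where $\xi\in\R^d$, $|\xi|=1$, $t\in[0,1]$, $1\leqslant m\leqslant m_0$, and $n,n'\in\Z$ satisfy $|n|,|n'|\notin\mathbb{S}$. By \eqref{scalar}, every normalized divisor of $\Sigma_0$ belongs to $\mathcal{K}$.

\begin{lem}\label{lem trans}
There exist $q\in\mathbb{N}^*$ and $\delta_1,C>0$ such that every real function $f\in C^q(\mathcal{I})$ within $C^q$-distance $\delta_1$ of an element of $\mathcal{K}$ satisfies
$$\big|\{\alpha\in\mathcal{I}:|f(\alpha)|\leqslant x\}\big|\leqslant Cx^{1/q}\qquad\text{for all }x>0.$$
\end{lem}

\begin{proof}
By \eqref{decay}, $\mathcal{K}$ is compact for uniform convergence on $\mathcal{U}$. It does not contain $0$. For functions of the first kind, this follows from Lemma \ref{lem mu}-(ii), since $\xi\neq0$ and $|n|,|n'|\notin\mathbb{S}$. A function of the second kind equals $\sum_k\xi_k(\Lambda_{j_k}-j_k\Lambda_1-j_k\Omega)$. If it vanishes identically, the same lemma gives $\xi_k=0$ whenever $j_k\geqslant2$. Then $j_1=1$ and $\Omega=0$, which is excluded.

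By analyticity, the sets $\{(f_0,\alpha):\max_{k\leqslant q}|f_0^{(k)}(\alpha)|>1/q\}$ form an increasing open cover of $\mathcal{K}\times\mathcal{I}$. One of them is therefore the whole space. This fixes $q$, and we put $\delta_1=1/(4q)$. Since $\mathcal{K}$ is bounded in $C^{q+1}(\mathcal{I})$, we can cut $\mathcal{I}$ into a fixed number of intervals so that, for each $f_0\in\mathcal{K}$ and each interval, there is $k\leqslant q$ with $|f_0^{(k)}|\geqslant2\delta_1$ on that interval. If $\|f-f_0\|_{C^q}\leqslant\delta_1$, then $|f^{(k)}|\geqslant\delta_1$ there.

We may assume $x<\delta_1$. If $k=0$, the interval does not meet $\{|f|\leqslant x\}$. If $k\geqslant1$, we apply the classical sublevel set estimate \cite[Prop.~2.1]{CCW}: on an interval where $|f^{(k)}|\geqslant\delta_1$, the set $\{|f|\leqslant x\}$ has measure at most $C_k(x/\delta_1)^{1/k}$.
\end{proof}

We can now fix the exponents
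\begin{equation}\label{tau}
\tau_0\triangleq q(d+1),\qquad\tau\triangleq q(d+\tau_0+2).
\end{equation}

\subsection{The Newton step}

\begin{prop}\label{prop step}
There exist $\delta_2>0$ and $C_1\geqslant2$ with the following property. Let $\eps\leqslant\delta_2$, $\alpha\in\mathcal{U}$, $N\geqslant C_1$ and $\rho_+\triangleq\rho-C_1N^{-1/2}\geqslant1$. Let $\Sigma$ be a state such that
$$\|\Sigma-\Sigma_0\|_\rho\leqslant\delta_2,\qquad\operatorname{err}_\rho(\Sigma)\leqslant\ee,\qquad\text{where}\quad\exp(-\sqrt N)\leqslant\ee\leqslant N^{-C_1}.$$
Assume that all its divisors with $|l|\leqslant N$ have modulus at least $N^{-\tau}$. Then there is a state $\Sigma_+$ with
$$\|\Sigma_+-\Sigma\|_{\rho_+}\leqslant N^{C_1}\ee,\qquad\operatorname{err}_{\rho_+}(\Sigma_+)\leqslant N^{C_1}\ee^2.$$
The construction preserves holomorphic dependence on $\alpha$ and, for real $\alpha$, real type.
\end{prop}

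\begin{proof}
For a number, a function or a matrix $u$, write $u\preccurlyeq x$ if its norm at width $\rho-CN^{-1/2}$ is at most $N^Cx$, for some constant $C$. We use this notation finitely many times, and choose $C_1$ at the end, larger than all the constants that occur. Three facts will be used repeatedly.
\begin{itemize}
\item \textit{Products.} By \eqref{rules}, such bounds can be added and multiplied. They are preserved by derivatives and by commutators with $\D$. If $\delta_2$ is small, then $W^{\pm1}$ and $U^{\pm1}-\Id$ are bounded at width $\rho$.
\item \textit{Tails.} If $u\preccurlyeq\ee$, the part of $u$ carried by the modes $|l|\geqslant N-2$ is $\preccurlyeq\ee\exp(-\sqrt N)\leqslant\ee^2$, as one sees by giving up a further width $N^{-1/2}$. The same holds for the part of a matrix carried by $|l-l'|\geqslant N-2$.
\item \textit{Inverses.} On any normed space of dimension $m$, the Cayley--Hamilton theorem gives $\|T^{-1}\|\leqslant2^m\|T\|^{m-1}/|\det T|$. For labels $0<|l|\leqslant N$, the maps (a), (b), (c) have norm at most $CN$ with respect to our weighted norms, at any width in $[1,\rho]$. So their inverses have norm at most $N^C$.
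\end{itemize}
Note also that $F=\eps E$, and that by \eqref{scrF}
\begin{equation}\label{dscrF}
d\mathscr{F}(X)[H,\wh\omega,\wh\kappa]=dF[H]+\wh\omega\cdot\D Y+\wh\kappa W.
\end{equation}

\noindent$\blacktriangleright$ \textbf{The normal component.} The odd functions in the range of $\Pi_0$ form a space of dimension $d$, spanned by the $\sin\varphi_k$. Consider the linear map
$$\wh\omega\in\C^d\longmapsto\Pi_0U^{-1}\big(W^*\,\wh\omega\cdot\D Y\big)^-$$
into this space. If $(U,W,Y)$ is replaced by $(\Id,1,Y_0)$, then by \eqref{yk} the image of $\wh\omega$ is $\ii\sum_k\wh\omega_k\frac{\mathtt{a}_k}{\eps}\sin\varphi_k$, whose norm is $e^\rho|\wh\omega|$. This replacement changes the map by $O(\delta_2)$. For small $\delta_2$ the map is therefore invertible, with bounded inverse. So there is a unique $\wh\omega\preccurlyeq\ee$ for which the odd function
$$f\triangleq U^{-1}\big(W^*(E+\wh\omega\cdot\D Y)\big)^-\preccurlyeq\ee$$
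satisfies $\Pi_0f=0$. Define
$$b\triangleq-\sum_{\gamma\in\Gamma,\ 0<|\gamma|\leqslant N}T_\gamma^{-1}\Pi_\gamma f,\qquad H\triangleq\frac{Ub}{W^*},\qquad E_1\triangleq E+dF[H]+\wh\omega\cdot\D Y.$$
All three are $\preccurlyeq\ee$. Since $f$ and $\nu\cdot\D+B$ are odd, $b$ is even, and so $(W^*H)^+=Ub$. Now \eqref{nor} and the definition of $R$ give
\begin{equation}\label{E1}
(W^*E_1)^-=U\big(f+(\nu\cdot\D+B)b\big)+Rb-\eps\big(H^*(1+\J)E\big)^-\preccurlyeq\ee^2,
\end{equation}
because $f+(\nu\cdot\D+B)b$ is a tail of $f$.

\medskip
\noindent$\blacktriangleright$ \textbf{The tangential component.} The function $\psi\triangleq(W^*E_1)^+/(W^*W)\preccurlyeq\ee$ is even, and $E_1-\psi W\preccurlyeq\ee^2$ by \eqref{E1}. Define
$$\wh\kappa\triangleq-\psi_0,\qquad u\triangleq-\sum_{0<|l|\leqslant N}\frac{\psi_l}{\nu\cdot l}\,e^{\ii l\cdot\varphi},\qquad\wh X\triangleq(H+uW,\wh\omega,\wh\kappa).$$
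Then $u$ is odd and $\wh X\preccurlyeq\ee$. By \eqref{dscrF} and \eqref{tan},
$$E+d\mathscr{F}(X)[\wh X]=(E_1-\psi W)+(\psi+\nu\cdot\D u+\wh\kappa)W+\eps u(1+\J)E\preccurlyeq\ee^2,$$
because $\psi+\nu\cdot\D u+\wh\kappa$ is a tail of $\psi$. Let $X_+\triangleq X+\wh X$, and mark with a subscript $+$ the objects attached to $X_+$. For large $C_1$, both $X$ and $X_+$ lie within distance $\frac12$ of $X_0$ at the reduced width. The maps $\mathscr{F}$ and $P$ are holomorphic and bounded on the unit ball around $X_0$. Cauchy's estimates thus yield
$$\mathscr{F}(X_+)\preccurlyeq\ee^2,\qquad P(Z_+)-P(Z)\preccurlyeq\ee.$$

\noindent$\blacktriangleright$ \textbf{The conjugation.} Put $\wh\nu\triangleq\nu_+-\nu=\wh\omega+\eps\wh\kappa\jj$. Then $L_+U=U(\nu_+\cdot\D+B+R_1)$, where
$$R_1\triangleq U^{-1}\Big(R+[\wh\nu\cdot\D,U]+\big(P(Z_+)-P(Z)\big)U\Big)\preccurlyeq\ee$$
is odd. Let $\wh B$ be the block diagonal part of $R_1$, and define a matrix $S$ by
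$$S^{\gamma\gamma'}\triangleq-T_{\gamma\gamma'}^{-1}R_1^{\gamma\gamma'}\quad\text{if }0<|\gamma-\gamma'|\leqslant N,\qquad S^{\gamma\gamma'}\triangleq0\quad\text{otherwise}.$$
The map $T_{\gamma\gamma'}$ is unchanged when both clusters are translated as in \eqref{inv}, and it changes sign when both are reflected. Hence $S$ satisfies \eqref{inv} and is even. By \eqref{blocks}, $S\preccurlyeq\ee$. Set $U_+\triangleq U(\Id+S)$ and $B_+\triangleq B+\wh B$. Then
$$L_+U_+-U_+(\nu_+\cdot\D+B_+)=U\Big(\big([\nu\cdot\D+B,S]+R_1-\wh B\big)+[\wh\nu\cdot\D,S]+R_1S-S\wh B\Big).$$
The inner bracket is a tail of $R_1$, and the other terms are quadratic. So this matrix is $\preccurlyeq\ee^2$, and $\Sigma_+\triangleq(X_+,U_+,B_+)$ satisfies the required bounds. The last assertion is clear from the formulas.
\end{proof}

\subsection{Construction of the solution and measure of the parameter set}

\begin{proof}[Proof of Theorem \ref{thm QP}]
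Set $\sigma\triangleq\tau+m_0+1$, $C_2\triangleq2C_1+3\sigma q$, and
$$N_0\triangleq\eps^{-1/(C_2+1)},\qquad N_{n+1}\triangleq N_n^{3/2},\qquad\mathtt{r}_n\triangleq N_n^{-2\sigma},\qquad\rho_0\triangleq2,\qquad\rho_{n+1}\triangleq\rho_n-C_1N_n^{-1/2}.$$
By decreasing $\eps_0$ we make $N_0$ as large as we wish. In particular $\rho_n\geqslant1$ for all $n$.

\medskip
\noindent$\blacktriangleright$ \textbf{Iteration.} We construct compact sets $\mathcal{I}=\mathscr{C}_0\supset\mathscr{C}_1\supset\cdots$ and states $\Sigma_n$. The state $\Sigma_n$ will be holomorphic on the open complex $\mathtt{r}_n$-neighborhood $\mathcal{O}_n\subset\mathcal{U}$ of $\mathscr{C}_n$, and of real type for real $\alpha$. It will satisfy on $\mathcal{O}_n$
\begin{equation}\label{ind}
\operatorname{err}_{\rho_n}(\Sigma_n)\leqslant N_n^{-C_2},\qquad\|\Sigma_n-\Sigma_{n-1}\|_{\rho_n}\leqslant N_{n-1}^{C_1-C_2}\quad\text{if }n\geqslant1.
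\end{equation}
For $n=0$ this follows from \eqref{start}. Suppose that $\Sigma_0,\dots,\Sigma_n$ are constructed. Summing \eqref{ind} gives $\|\Sigma_n-\Sigma_0\|_{\rho_n}\leqslant C/N_0\leqslant\delta_2$. Define
$$\mathscr{C}_{n+1}\triangleq\big\{\alpha\in\mathscr{C}_n:\ \text{all divisors of }\Sigma_n(\alpha)\text{ with }|l|\leqslant N_n\text{ have modulus at least }2N_n^{-\tau}\big\}.$$
By \eqref{Lip}, these divisors are bounded by $CN_n^{m_0}$ on $\mathcal{O}_n$. By Cauchy's estimate, on a disc of radius $\mathtt{r}_{n+1}$ centered in $\mathscr{C}_{n+1}$ they vary by at most
$$CN_n^{m_0}\,\mathtt{r}_{n+1}/\mathtt{r}_n=CN_n^{-\tau-1}\leqslant N_n^{-\tau}.$$
So Proposition \ref{prop step} applies on $\mathcal{O}_{n+1}$, with $N=N_n$ and $\ee=N_n^{-C_2}$. It produces $\Sigma_{n+1}$, which satisfies \eqref{ind} because $2C_2-C_1\geqslant\frac32C_2$.

For $\alpha\in\mathscr{C}_\infty\triangleq\bigcap_n\mathscr{C}_n$, the states converge at width $1$ to a state $\Sigma_\infty$ of real type. Its first component $X=(Y,\omega,\kappa)$ satisfies
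\begin{equation}\label{limit}
\mathscr{F}(X)=0,\qquad\|Y-Y_0\|_{1,4}+|\omega-\omega^0|\leqslant C/N_0.
\end{equation}

\noindent$\blacktriangleright$ \textbf{Measure estimate.} By mollifying indicator functions, choose $\chi_n\in C^\infty(\R)$ equal to $1$ on $\mathscr{C}_n$, supported within distance $\mathtt{r}_n/2$ of $\mathscr{C}_n$, and such that $|\chi_n^{(k)}|\leqslant C\mathtt{r}_n^{-k}$ for $k\leqslant q$. Let $\Phi$ be a normalized divisor, or one of the functions $\Phi(\Sigma)=(\omega-\Omega\jj)\cdot l/|l|$. In both cases \eqref{Lip} holds and $\Phi(\Sigma_0)\in\mathcal{K}$. For $n\leqslant\infty$, the function
$$\Phi(\Sigma_0)+\sum_{0\leqslant k<n}\chi_{k+1}\big(\Phi(\Sigma_{k+1})-\Phi(\Sigma_k)\big)$$
is defined on all of $\mathcal{I}$, is real valued, and equals $\Phi(\Sigma_n)$ on $\mathscr{C}_n$. By \eqref{Lip}, \eqref{ind} and Cauchy's estimates, the $k$-th term of the sum has $C^q$ norm at most $C\mathtt{r}_{k+1}^{-q}N_k^{C_1-C_2}=CN_k^{-C_1}$. The whole sum thus has $C^q$ norm less than $\delta_1$, and Lemma \ref{lem trans} gives
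\begin{equation}\label{sub}
\big|\{\alpha\in\mathscr{C}_n:|\Phi(\Sigma_n)|\leqslant x\}\big|\leqslant Cx^{1/q},\qquad n\leqslant\infty.
\end{equation}
Since $|l|\geqslant1$, the same bound holds for the divisors themselves.

Fix $n<\infty$ and write $N=N_n$. First remove from $\mathscr{C}_n$ the parameters for which $|\nu\cdot l|\leqslant N^{-\tau_0}$ for some $0<|l|\leqslant N$. By \eqref{sub} and \eqref{tau}, they have measure at most $CN^{d-\tau_0/q}=C/N$. Now consider a divisor of type (c) with $|l|\leqslant N$ and $|\jj\cdot\gamma'|>N^{\tau_0+1}$. Then $|\jj\cdot\gamma|>\frac12N^{\tau_0+1}$, so both clusters are single points. Thanks to the factor $\langle\jj\cdot l'\rangle$ in the matrix norm, this divisor equals
$$\nu\cdot l+B_{\gamma,\gamma}-B_{\gamma',\gamma'}=\nu\cdot l+O(N^{-\tau_0-1}).$$
Its modulus exceeds $2N^{-\tau}$ for all remaining parameters. By \eqref{inv}, a divisor of type (c) depends only on $l$ and $\jj\cdot\gamma'$. So at most $CN^{d+\tau_0+1}$ divisors of the three types are left, and each excludes a set of measure at most $CN^{-\tau/q}$. By \eqref{tau}, we conclude that $|\mathscr{C}_n\setminus\mathscr{C}_{n+1}|\leqslant C/N_n$. Hence $|\mathcal{I}\setminus\mathscr{C}_\infty|\leqslant C/N_0$.

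On $\mathscr{C}_\infty$, set $\omega_{\mathrm{pe}}\triangleq\omega-\Omega\jj$, and let
$$\mathscr{C}\triangleq\big\{\alpha\in\mathscr{C}_\infty:\ |\omega_{\mathrm{pe}}\cdot l|\geqslant N_0^{-1}|l|^{-\tau_0}\ \text{ for all }l\in\Z^d\setminus\{0\}\big\}.$$
By \eqref{sub} with $n=\infty$, we have $|\mathscr{C}_\infty\setminus\mathscr{C}|\leqslant CN_0^{-1/q}\sum_{l\neq0}|l|^{-d-1}$. Therefore
$$|\mathcal{I}\setminus\mathscr{C}|\leqslant C\eps^\upsilon,\qquad\upsilon\triangleq\frac{1}{q(C_2+1)}.$$
The set $\mathscr{C}$ is compact. To make it a Cantor subset of $(\alpha_0,\alpha_1)$, delete an open set of measure at most $\eps$ containing $\mathbb{Q}\cup\{\alpha_0,\alpha_1\}$, and keep the perfect part of what remains. The estimate on $\omega_{\mathrm{pe}}$ in the theorem follows from \eqref{limit}, since $\omega^0_k=-j_k\boldsymbol{\Omega}_{j_k}$.

\medskip
\noindent$\blacktriangleright$ \textbf{Return to polar coordinates.} Let $\alpha\in\mathscr{C}$. By \eqref{limit}, $Z=1+\eps Y$ gives a solution $z$ of \eqref{Lag}. Write $Z=|Z|e^{\ii\vartheta}$, where $\vartheta$ is real analytic, odd, and $O(\eps)$ in every $C^s$ norm. Then $\Theta(\varphi)\triangleq\varphi+\vartheta(\varphi)\jj$ is an odd analytic diffeomorphism of $\T^d$, which is $O(\eps)$-close to the identity in every $C^s$ norm. Consider the even, real analytic function
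$$\varrho\triangleq\tfrac12\big(|Z|^2-1\big)\circ\Theta^{-1}=\big(\eps Y^++\tfrac12\eps^2|Y|^2\big)\circ\Theta^{-1}.$$
Since $\eps Y_0^+=\sum_k\mathtt{a}_k\cos\varphi_k$, it follows from \eqref{limit} that
$$\Big\|\varrho-\sum_k\mathtt{a}_k\cos\varphi_k\Big\|_{C^s}\leqslant C_s\big(\eps N_0^{-1}+\eps^2\big)\leqslant2C_s\,\eps^{1+\upsilon}.$$
The point $e^{\ii\Omega t}z(t,s)$ has polar angle $\theta=s+\Omega t+\vartheta(\omega t+s\jj)$, and $s\mapsto\theta$ is an increasing diffeomorphism of $\T$. Moreover $\Theta(\omega t+s\jj)=\omega_{\mathrm{pe}}t+\theta\jj$. Thus $z(t,\cdot)$ is a positively oriented parametrization of the boundary of the domain $D_t$ of the theorem, with $r(t,\theta)=\varrho(\omega_{\mathrm{pe}}t+\theta\jj)$. By \eqref{Lag}, $\partial_tz-\mathbf{v}(t,z)$ is tangent to $\partial D_t$, so $\mathbf{1}_{D_t}$ solves \eqref{Ea}. The function
$$\mathtt{p}(\varphi,\theta)\triangleq\varrho(\varphi+\theta\jj)-\sum_{k=1}^d\mathtt{a}_k\cos(\varphi_k+j_k\theta)$$
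has all the required properties.
\end{proof}

\appendix
\section{Bessel functions and the equilibrium frequencies}\label{app}

We use the following classical facts, valid for $x>0$ and $n\in\mathbb{N}$; see \cite[\S\S10.25, 10.31, 10.32, 10.37]{NIST} and \cite[\S13.72]{Wa}. The function $I_n$ is entire, vanishes at $0$ to order exactly $n$, and satisfies $I_n(x)>I_{n+1}(x)>0$. The function $K_n(x)+(-1)^nI_n(x)\log x$ extends holomorphically to $\C\setminus\{0\}$. For $n=0$, more precisely,
\begin{equation}\label{K0}
I_0(x)\ \text{ and }\ K_0(x)+I_0(x)\log x\ \text{ are entire functions of }x^2,\qquad I_0(0)=1.
\end{equation}
Finally,
\begin{gather}
K_0(x)=\int_0^\infty e^{-t-\frac{x^2}{4t}}\,\frac{dt}{2t},\qquad I_n(x)=\frac1{2\pi}\int_0^{2\pi}e^{x\cos\eta}\cos(n\eta)\,d\eta,\label{int}\\
I_n(x)K_n(x)=\frac1{2\pi}\int_0^{2\pi}K_0\big(x|1-e^{\ii\eta}|\big)\cos(n\eta)\,d\eta.\nonumber
\end{gather}
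The last formula and the series $\log|1-e^{\ii\eta}|=-\sum_{n\geqslant1}\frac{\cos n\eta}{n}$ show that the numbers \eqref{mu} satisfy
\begin{equation}\label{Fourier}
\mu_n=-\int_0^{2\pi}G(1-e^{\ii\eta})\cos(n\eta)\,d\eta,\qquad n\geqslant1.
\end{equation}
In the next lemma, monotonicity is read off from an integral against a positive measure, in the spirit of \cite{HXX}.

\begin{lem}\label{lem mu}
\begin{enumerate}[label=(\roman*)]
\item For every $\alpha>0$, the sequence $(\mu_n(\alpha))_{n\geqslant1}$ is positive and strictly decreasing.
\item The functions $1,\mu_1,\mu_2,\dots$ are linearly independent on every open interval of $(0,\infty)$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{(i)} Frullani's integral for the logarithm and the first formula in \eqref{int} give
$$2\pi G(y)=\int_0^\infty\Big(e^{-\frac t2}-\big(1-e^{-\frac{1}{2\alpha^2t}}\big)e^{-\frac{t|y|^2}{2}}\Big)\frac{dt}{2t}.$$
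The integral of the absolute value is at most $\big|\log|y|\big|+K_0(|y|/\alpha)$. We may therefore insert this formula into \eqref{Fourier} and use Fubini's theorem. Since $|1-e^{\ii\eta}|^2=2-2\cos\eta$, we obtain
$$\mu_n=\int_0^\infty\big(1-e^{-\frac1{2\alpha^2t}}\big)e^{-t}I_n(t)\,\frac{dt}{2t}.$$
The claim follows from $I_n>I_{n+1}>0$.

\textbf{(ii)} Suppose that a finite relation $c_0+\sum_{n\geqslant1}c_n\mu_n=0$ holds on an interval. Continue it analytically in $x=1/\alpha$ once around the origin, and subtract the original relation. Only the logarithms contribute, and we get $\sum_{n\geqslant1}(-1)^nc_nI_n(x)^2=0$. The functions $I_n^2$ vanish at $0$ to distinct orders. Hence $c_n=0$ for all $n\geqslant1$, and then $c_0=0$.
\end{proof}

\end{document}
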